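\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\REL}{\mathsf{REL}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\jd}[4]{#1\vdash #2\xrightarrow{#3}#4}
\newcommand{\lop}{\circlearrowleft}
\DeclareMathOperator{\iw}{iw}
\DeclareMathOperator{\cl}{cl}

\title[Mosaics for PCoR*]{Mosaics for the Positive Calculus of Relations
with Transitive Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nakamura's theorem that the valid equations of the
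positive calculus of relations with transitive closure (PCoR*) form an
EXPSPACE-complete set. The proof covers tests and nominals, and it gives
PSPACE-completeness for bounded intersection width.

To refute $t\le s$, we build a counter-model from small pieces. On each piece
we guess a preorder, which stands for inclusion among finitely many definable
sets. One lemma about walks in a tree shows that, if neighboring preorders
agree, then they bound the meaning of $s$ from above. The only external result
needed for the upper bounds is Savitch's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{positive calculus of relations with transitive closure} (PCoR*)
describes binary relations by means of the constants $1$, $0$, $\top$ and the
operations of composition~($;$), union~($+$), intersection~($\cap$),
converse~(${}^{\smile}$), and reflexive transitive closure~(${}^{*}$). It
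combines the languages of Kleene algebra and of allegories; see \cite{Pou18}
for a survey. Its equational theory consists of the equations that hold under
every interpretation of the variables as relations.

Brunet and Pous \cite{BP17} proved EXPSPACE-completeness for the fragment of
identity-free Kleene lattices. The full calculus was settled by Nakamura
\cite{Nak25}, in a paper that corrects and extends \cite{Nak17}. The result has
three parts. The theory is EXPSPACE-complete; it stays so when tests and
nominals are added; and, with these additions, it is PSPACE-complete for every
fixed bound on the intersection width. The lower bounds are short reductions
from classical problems on regular expressions. The work lies in the upper
bounds.

Our contribution is a simpler proof of all three parts
(Corollaries~\ref{cor:expspace} and~\ref{cor:pspace}). Their upper bounds come
from one algorithm, which decides an inequation $t\le s$ of length $n$ in space
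$n^{O(\iw(s))}$, where $\iw(s)$ is the intersection width of $s$
(Theorem~\ref{thm:space}). The algorithm looks for a pair that lies in $t$ but
not in $s$. It unfolds $t$ by nondeterministic recursion and creates vertices as
it goes. Each level of the recursion holds at most three vertices besides those
named by nominals. To keep the pair out of $s$, it also guesses which
inclusions hold among certain sets definable from these vertices. We call the
vertices, their edges, and the guess a \emph{mosaic}. The gluing theorem
(Theorem~\ref{thm:gluing}) says that it suffices to check a few evident laws
inside each mosaic, and agreement between neighboring mosaics.

Several ingredients are borrowed. Labeled terms and their closure
(Section~\ref{sec:labeled}) are adapted from \cite[Sections~3 and~4.2]{Nak25},
which builds on \cite{Ant96}. Removing the detours of two walks in a tree
before taking their product is the treatment of intersection in
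\cite{GLL09,tCL09}. Certifying non-reachability by locally closed guesses goes
back to \cite{Var89}, and assembling a model from small compatible pieces is
the mosaic method \cite{Nem95}. We prove everything that we use from these
sources.

\subsection*{Differences with the earlier proof}
The proof in \cite{Nak25} translates both terms into two-way alternating
automata that read path decompositions. The later work \cite{Nak26} simplifies
that construction for the fragment in which one intersects only with~$1$. The
present proof removes the following steps for the full calculus.
\begin{itemize}
\item \emph{The decomposition theorem.} In \cite{Nak25}, both operands of an
intersection advance inside one labeled term, whose vertices may drift into
different bags. Rescheduling these steps requires sub-series-parallel runs, an
interpolation lemma, and the elimination of a transitivity rule
\cite[Section~7, Appendices~B and~C]{Nak25}. We handle the operands separately
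and pair them afterwards, using only Lemma~\ref{lem:straight}.
\item \emph{Derivatives and automata.} We guess a preorder instead of computing
a derivative relation. Set inclusion in a counter-model is a correct guess, so
we need no semantics of runs and no automaton to complement.
\item \emph{Graph languages and pathwidth.} Our space bound comes from the depth
of a recursion on $t$. As a by-product, the intersection width of $t$ may be
unbounded in the PSPACE result.
\item \emph{Encodings and alphabet reduction.} Top, tests, nominals, and
converses of variables are atomic terms throughout.
\end{itemize}

\subsection*{Outline}
Section~\ref{sec:prelim} fixes the syntax and semantics, and
Section~\ref{sec:labeled} introduces labeled terms.
Section~\ref{sec:mosaics} defines mosaics and states the gluing theorem.
Section~\ref{sec:decision} derives the complexity results from it, and
Section~\ref{sec:proof} proves it. Section~\ref{sec:conclusion} discusses
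related work.

\section{Preliminaries}\label{sec:prelim}

The cardinality of a set $X$ is $\#X$, the identity relation on $X$ is
$\triangle_X$, and $[n]=\{1,\dots,n\}$. A \emph{preorder} is a reflexive and
transitive relation.

\subsection{PCoR* with tests and nominals}
Let $\Sigma$ be a finite set of \emph{variables}, with disjoint subsets $B$ of
\emph{atomic tests} and $L$ of \emph{nominals}. All three sets are part of the
input of our decision problems. \emph{Terms} and \emph{tests} are generated by
\begin{align*}
t,s,u,v,w &::= a\mid 1\mid 0\mid\top\mid p^{-}\mid t\comp s\mid t+s\mid
t\cap s\mid t^{\smile}\mid t^{*} && (a\in\Sigma),\\
p,q &::= b\mid 1\mid 0\mid p\comp q\mid p+q\mid p^{-} && (b\in B).
\end{align*}
Plain PCoR* is the case where $B=L=\emptyset$ and $p^{-}$ is not used. The
\emph{size} $\|t\|$ is the number of nodes in the syntax tree of $t$. The
\emph{intersection width} of $a$, $1$, $0$, $\top$, and $p^{-}$ is $1$, and
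\begin{gather*}
\iw(t\comp s)=\iw(t+s)=\max(\iw(t),\iw(s)),\qquad
\iw(t\cap s)=\iw(t)+\iw(s),\\
\iw(t^{\smile})=\iw(t^{*})=\iw(t).
\end{gather*}
Thus $\iw(t)\le\|t\|$, and $\iw(t)=1$ exactly when $\cap$ does not occur in $t$.

\subsection{Semantics: relational models}
A \emph{structure} $\A$ consists of a non-empty set $|\A|$ of \emph{vertices}
and a set $a^{\A}\subseteq|\A|^2$ of \emph{edges} for each $a\in\Sigma$. We
require that $b^{\A}\subseteq\triangle_{|\A|}$ for $b\in B$, and that for each
$\ell\in L$ we have $\ell^{\A}=\{(x,x)\}$ for some vertex $x$. Such a vertex is
called \emph{named}. The relation $\sem{t}_{\A}$ is defined by
\[
\sem{a}_{\A}=a^{\A},\quad \sem{1}_{\A}=\triangle_{|\A|},\quad
\sem{0}_{\A}=\emptyset,\quad \sem{\top}_{\A}=|\A|^2,\quad
\sem{p^{-}}_{\A}=\triangle_{|\A|}\setminus\sem{p}_{\A},
\]
and by reading the remaining operators as the operations on relations listed in
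the introduction. We write $\REL\models t\le s$ if
$\sem{t}_{\A}\subseteq\sem{s}_{\A}$ for every structure $\A$. The
\emph{equational theory} is the set of equations $t=s$ for which both
$\REL\models t\le s$ and $\REL\models s\le t$ hold. Conversely, $t\le s$ is
expressed by the equation $t+s=s$.

Converse is an involution that reverses compositions, commutes with $+$,
$\cap$, ${}^{*}$, and fixes $1$, $0$, $\top$, $p^{-}$. So it can be pushed down
to the variables, which at most doubles the size and keeps the intersection
width. From now on, terms are built by $;$, $+$, $\cap$, ${}^{*}$ from the
\emph{atomic terms}
\[
\alpha::=a\mid a^{\smile}\mid 1\mid 0\mid\top\mid p^{-},
\]
and we regard atomic terms as having no proper subterms.

A structure $\B$ is a \emph{substructure} of $\A$ if $|\B|\subseteq|\A|$ and
$a^{\B}=a^{\A}\cap|\B|^2$ for all $a\in\Sigma$. Every non-empty subset of $|\A|$
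that contains the named vertices carries a substructure. The truth of a test at
a vertex depends only on the atomic tests at that vertex. Hence, for every
atomic term $\alpha$ and every substructure $\B$ of $\A$,
\begin{equation}\label{eq:atomic}
\sem{\alpha}_{\B}=\sem{\alpha}_{\A}\cap|\B|^2 .
\end{equation}

\section{Labeled Terms}\label{sec:labeled}

The \emph{labeled terms} over a set $V$ of vertices are generated by
\[
c,d,e::=x\mid c\cdot u\mid c\sqcap d\qquad(x\in V,\ u\text{ a term}).
\]
In a structure $\A$ with $V\subseteq|\A|$, they denote sets of vertices:
\[
\sem{x}_{\A}=\{x\},\qquad
\sem{c\cdot u}_{\A}=\{y\mid\exists x\in\sem{c}_{\A}\colon(x,y)\in\sem{u}_{\A}\},
\qquad
\sem{c\sqcap d}_{\A}=\sem{c}_{\A}\cap\sem{d}_{\A}.
\]
We apply $\cdot$ and $\sqcap$ to sets of labeled terms elementwise.

\begin{defi}\label{def:closure}
The \emph{closure} of a term $u$ over $V$ is
\[
\cl_V(u)=V\;\cup\;(V\cdot u)\;\cup\;
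\begin{cases}
\emptyset & \text{if $u$ is atomic},\\
\cl_V(v)\cup\cl_V(w) & \text{if } u=v+w,\\
(\cl_V(v)\cdot w)\cup\cl_V(w) & \text{if } u=v\comp w,\\
\cl_V(v)\cdot v^{*} & \text{if } u=v^{*},\\
\cl_V(v)\sqcap\cl_V(w) & \text{if } u=v\cap w.
\end{cases}
\]
\end{defi}

\begin{prop}\label{prop:closure}
Let $V$ be finite and non-empty, and let $u$ be a term.
\begin{enumerate}
\item For $W\subseteq V$, the set $\cl_W(u)$ consists of those members of
$\cl_V(u)$ whose vertices all lie in $W$.
\item $\#\cl_V(u)\le(2\,\#V\,\|u\|)^{\iw(u)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Both parts are proved by induction on $u$, and (1) is immediate. For (2), put
$m=2\,\#V$ and $r=\iw(u)$. The set $V\cup(V\cdot u)$ has $m$ elements. By the
induction hypothesis (IH), the size of the remaining set is at most
$(m\|v\|)^r+(m\|w\|)^r$ for $+$ and $;$, at most $(m\|v\|)^r$ for ${}^{*}$, and
at most $(m\|v\|)^{\iw(v)}(m\|w\|)^{\iw(w)}$ for $\cap$. Each of these is at most
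$(m(\|u\|-1))^r$, and $m+(m(\|u\|-1))^r\le(m\|u\|)^r$.
\end{proof}

\section{Mosaics}\label{sec:mosaics}

Fix a term $s$, the right-hand side of the inequation to be decided. Let $C(V)$
be the union of the sets $\cl_V(u)$ over all subterms $u$ of $s$, including $s$
itself. Below, $c\succeq d$ should be read as ``$c$ contains $d$''.

\begin{defi}\label{def:mosaic}
A \emph{mosaic} is a finite structure $M$ together with a preorder $\succeq_M$
on $C(|M|)$ that obeys the following laws, whenever all the labeled terms being
compared belong to $C(|M|)$:
\begin{align}
&x\cdot\alpha\succeq y\quad\text{if $\alpha$ is atomic and }
(x,y)\in\sem{\alpha}_M, \tag{M1}\\
&x\cdot\top\succeq y\cdot\top, \tag{M2}\\
&x\cdot(v+w)\succeq x\cdot v\quad\text{and}\quad
x\cdot(v+w)\succeq x\cdot w, \tag{M3}\\
&x\cdot(v\comp w)\succeq(x\cdot v)\cdot w, \tag{M4}\\
&x\cdot v^{*}\succeq x\quad\text{and}\quad
x\cdot v^{*}\succeq(x\cdot v)\cdot v^{*}, \tag{M5}\\
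&x\cdot(v\cap w)\succeq(x\cdot v)\sqcap(x\cdot w)\quad\text{and}\quad
x\sqcap x\succeq x, \tag{M6}\\
&c\cdot w\succeq c'\cdot w\quad\text{if } c\succeq c', \tag{M7}\\
&c\sqcap d\succeq c'\sqcap d'\quad\text{if } c\succeq c'\text{ and }
d\succeq d'. \tag{M8}
\end{align}
Mosaics $M$ and $M'$ are \emph{compatible} if $D=|M|\cap|M'|$ is non-empty and
contains the named vertices of both, their relations agree on $D$, and their
preorders agree on $C(D)$.
\end{defi}

Every structure can be cut into mosaics. For a finite non-empty
$X\subseteq|\A|$, let $\A[X]$ be the substructure formed by $X$ and the named
vertices, with the preorder
\[
c\succeq d\quad\iff\quad\sem{c}_{\A}\supseteq\sem{d}_{\A}.
\]
Note that the two sets are computed in the whole of $\A$.

\begin{prop}\label{prop:canonical}
Each $\A[X]$ is a mosaic. If $X\cap Y\ne\emptyset$, then $\A[X]$ and $\A[Y]$ are
compatible.
\end{prop}

\begin{proof}
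With $\succeq$ read as containment, (M2)--(M8) are true statements about sets,
and (M1) follows from~\eqref{eq:atomic}. Both mosaics inherit their relations
and their preorders from $\A$, so they agree on their overlap.
\end{proof}

Conversely, compatible mosaics can be glued along a tree.

\begin{defi}
A \emph{mosaic tree} is a family $(M_i)_{i\in T}$ of mosaics, indexed by the
nodes of a finite tree $T$, such that
\begin{itemize}
\item the mosaics at adjacent nodes are compatible, and
\item for each vertex $x$, the set $\{i\in T\mid x\in|M_i|\}$ is connected.
\end{itemize}
Its \emph{union} $\A$ is given by $|\A|=\bigcup_i|M_i|$ and
$a^{\A}=\bigcup_i a^{M_i}$ for $a\in\Sigma$.
\end{defi}

\begin{thm}[Gluing theorem]\label{thm:gluing}
Let $\A$ be the union of a mosaic tree $(M_i)_{i\in T}$, and let $i\in T$.
\begin{enumerate}
\item $\A$ is a structure, and $M_i$ is a substructure of $\A$.
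\item If $x,y\in|M_i|$ and $(x,y)\in\sem{s}_{\A}$, then
$x\cdot s\succeq_{M_i}y$.
\end{enumerate}
\end{thm}

We postpone the proof to Section~\ref{sec:proof}. Its idea is visible in the
following example, whose structure is taken from \cite[Section~5]{Nak25}.

\begin{exa}
Take two compatible mosaics with $|M_1|=\{x,y\}$ and $|M_2|=\{y,z\}$, whose
union has the $a$-edges $(x,y),(y,z)$ and the $b$-edges $(z,y),(y,x)$. Let
$s=aabb\cap 1$, where composition is written as juxtaposition and associates to
the right. Then $(x,x)\in\sem{s}_{\A}$. Following both operands together would
lead to $(z\cdot bb)\sqcap x$, which belongs to neither mosaic. Following the
first operand alone gives
\[
x\cdot aabb\;\succeq_{M_1}\;y\cdot abb\;\succeq_{M_2}\;y\cdot b
\;\succeq_{M_1}\;x .
\]
The middle step mentions only $y$, so it also holds in $M_1$. Thus
$x\cdot aabb\succeq_{M_1}x$. Now (M1), (M6), and (M8) give
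$x\cdot s\succeq_{M_1}x$.
\end{exa}

\section{Gluing Mosaics: A Decision Procedure}\label{sec:decision}

\subsection{Building a counter-model}
Let $k=\#L+3$. The next rules evaluate a term while looking at only $k$
vertices at a time.

\begin{defi}\label{def:rules}
A \emph{judgment} has the form $\jd{M}{x}{u}{y}$, where $M$ is a mosaic with at
most $k$ vertices, $x,y\in|M|$, and $u$ is a term. Judgments are derived by the
rules
\begin{gather*}
\frac{}{\jd{M}{x}{\alpha}{y}}\ \text{ if }(x,y)\in\sem{\alpha}_M
\qquad
\frac{\jd{M}{x}{v}{y}}{\jd{M}{x}{v+w}{y}}
\qquad
\frac{\jd{M}{x}{w}{y}}{\jd{M}{x}{v+w}{y}}
\\[1.5ex]
\frac{\jd{M}{x}{v}{z}\qquad\jd{M}{z}{w}{y}}{\jd{M}{x}{v\comp w}{y}}
\qquad
\frac{\jd{M}{x}{v}{y}\qquad\jd{M}{x}{w}{y}}{\jd{M}{x}{v\cap w}{y}}
\\[1.5ex]
\frac{}{\jd{M}{x}{v^{*}}{x}}
\qquad
\frac{\jd{M}{x}{v}{z}\qquad\jd{M}{z}{v^{*}}{y}}{\jd{M}{x}{v^{*}}{y}}
\qquad
\frac{\jd{M'}{x}{u}{y}}{\jd{M}{x}{u}{y}}\ \text{(Move)}
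\end{gather*}
where $\alpha$ is atomic and, in (Move), $M$ and $M'$ are compatible.
\end{defi}

\begin{lem}\label{lem:correct}
$\REL\not\models t\le s$ if and only if there is a derivable judgment
$\jd{M}{x}{t}{y}$ such that $x\cdot s\not\succeq_M y$.
\end{lem}

\begin{proof}
($\Longrightarrow$): Let $\A$ be any structure. We claim that
$\jd{\A[X]}{x}{u}{y}$ is derivable whenever $(x,y)\in\sem{u}_{\A}$, $x,y\in X$,
and $\#X\le3$. By (Move) and Proposition~\ref{prop:canonical}, it is enough to
derive it for one such $X$. We use induction on $u$.
\begin{itemize}
\item Case $u$ atomic: Use~\eqref{eq:atomic}.
\item Case $u=v+w$ or $u=v\cap w$: Use IH with $X=\{x,y\}$.
\item Case $u=v\comp w$: Choose $z$ with $(x,z)\in\sem{v}_{\A}$ and
$(z,y)\in\sem{w}_{\A}$, and use IH with $X=\{x,z,y\}$.
\item Case $u=v^{*}$: We use an inner induction on the length of a
$\sem{v}_{\A}$-path from $x$ to $y$. Length $0$ is an axiom. Otherwise let $z$
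be the second vertex of the path, and use the two induction hypotheses with
$X=\{x,z,y\}$.
\end{itemize}
Now let $(x,y)\in\sem{t}_{\A}\setminus\sem{s}_{\A}$ and $M=\A[\{x,y\}]$. By the
claim, $\jd{M}{x}{t}{y}$ is derivable. Since $y\notin\sem{x\cdot s}_{\A}$, we
have $x\cdot s\not\succeq_M y$.

($\Longleftarrow$): Let $T$ be the derivation tree, and let $M_i$ be the mosaic
at node $i$. Mosaics at adjacent nodes are compatible, since they are equal or
linked by (Move). To obtain a mosaic tree, rename each vertex $z$ at each node
$i$ to $(z,K)$, where $K$ is the connected component of $i$ in
$\{j\in T\mid z\in|M_j|\}$. Within a single rule instance, this is one
injective renaming of the vertices, so the result is still a derivation. We may
therefore assume that $(M_i)_{i\in T}$ is a mosaic tree. Let $\A$ be its union.

Every judgment $\jd{M_i}{x'}{u}{y'}$ in the derivation satisfies
$(x',y')\in\sem{u}_{\A}$. For the atomic axiom, this follows from
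Theorem~\ref{thm:gluing}(1) and~\eqref{eq:atomic}, and the other rules plainly
preserve it. Thus $(x,y)\in\sem{t}_{\A}$. Theorem~\ref{thm:gluing}(2), applied
at the root, gives $(x,y)\notin\sem{s}_{\A}$.
\end{proof}

\subsection{Complexity}
We use Savitch's theorem \cite{Sav70}: a nondeterministic machine that works in
space $S\ge\log n$ on inputs of length $n$ can be simulated deterministically
in space $O(S^2)$.

\begin{thm}\label{thm:space}
For terms $t$ and $s$ with tests and nominals, whether $\REL\models t\le s$ can
be decided in space $n^{O(\iw(s))}$, where $n$ is the length of the input.
\end{thm}

\begin{proof}
We test the condition of Lemma~\ref{lem:correct} nondeterministically. Guess a
judgment $\jd{M}{x}{t}{y}$ with $x\cdot s\not\succeq_M y$, and verify it by the
following procedure. Guess a rule instance whose conclusion is the current
judgment.
\begin{itemize}
\item If it has no premise, return.
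\item If it has one premise, overwrite the current judgment with it, and repeat.
\item If it has two premises, verify the left one by a recursive call. Then
overwrite the current judgment with the right one, and repeat.
\end{itemize}
Overwriting never enlarges the term, and every recursive call passes to a
proper subterm. So the recursion has depth at most $\|t\|$.

Vertex names from $[2k]$ suffice. Indeed, an injective renaming turns a
derivation into a derivation of the same height. So we can choose the first
mosaic inside $[2k]$, and at each use of (Move) we can choose
$|M'|\setminus|M|$ inside $[2k]\setminus|M|$.

Every subterm of $s$ has intersection width at most $\iw(s)$. Hence
Proposition~\ref{prop:closure}(2) gives
\[
\#C([2k])\le\|s\|\,(4k\|s\|)^{\iw(s)}=n^{O(\iw(s))}.
\]
The members of $C([2k])$ have $O(\|s\|^2)$ symbols each, and
Definition~\ref{def:closure} lists them. A mosaic is a structure of polynomial
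size together with a Boolean matrix indexed by some of these members. The
preorder axioms, the laws (M1)--(M8), and compatibility can be checked in time
polynomial in $n$ and $\#C([2k])$. The procedure therefore runs in space
$n^{O(\iw(s))}$, and Savitch's theorem makes it deterministic.
\end{proof}

For the lower bounds we repeat the known reduction \cite{Nak17,BP17}. Let
$B=L=\emptyset$, and let $s$ be built from variables, $1$, and $0$ by $;$, $+$,
$\cap$, and ${}^{*}$. Read as a regular expression with intersection, $s$
denotes a word language $\mathcal L(s)\subseteq\Sigma^{*}$. Deciding whether
$\mathcal L(s)=\Sigma^{*}$ is EXPSPACE-hard \cite[Theorem~2]{Fur80}, and it is
PSPACE-hard for expressions without $\cap$ \cite{MS72}.

\begin{prop}\label{prop:words}
For such a term $s$, we have $\REL\models(\sum_{a\in\Sigma}a)^{*}\le s$ if and
only if $\mathcal L(s)=\Sigma^{*}$.
\end{prop}

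\begin{proof}
For a word $a_1\dots a_m$, let $\B$ have the vertices $0,\dots,m$ and one
$a_i$-edge $(i-1,i)$ for each $i\in[m]$. By induction on $s$, we have
$(i,j)\in\sem{s}_{\B}$ if and only if $i\le j$ and
$a_{i+1}\dots a_j\in\mathcal L(s)$. Taking $(i,j)=(0,m)$ proves
($\Longrightarrow$). For ($\Longleftarrow$), let
$(x,y)\in\sem{(\sum_a a)^{*}}_{\A}$. For some word, there is an
edge-preserving map $\B\to\A$ that sends $0$ to $x$ and $m$ to $y$. By
induction on $s$, this map sends $\sem{s}_{\B}$ into $\sem{s}_{\A}$. As
$(0,m)\in\sem{s}_{\B}$, we get $(x,y)\in\sem{s}_{\A}$.
\end{proof}

\begin{cor}\label{cor:expspace}
With or without tests and nominals, PCoR* has an EXPSPACE-complete equational
theory.
\end{cor}

\begin{proof}
(Upper bound): Apply Theorem~\ref{thm:space} to both inequations. Intersection
widths are at most $n$, so the space used is $2^{O(n\log n)}$.
(Lower bound): Use Proposition~\ref{prop:words} and \cite{Fur80}.
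\end{proof}

\begin{cor}\label{cor:pspace}
For each fixed $r\ge1$, the equational theory of PCoR* with tests and nominals,
restricted to terms of intersection width at most $r$, is PSPACE-complete. In
particular, this holds for intersection-free terms.
\end{cor}

\begin{proof}
(Upper bound): Theorem~\ref{thm:space} gives space $n^{O(r)}$, whatever the
number of tests and nominals.
(Lower bound): Use Proposition~\ref{prop:words} and \cite{MS72}.
\end{proof}

\section{Proof of Theorem~\ref{thm:gluing}: The Gluing Theorem}\label{sec:proof}

Fix a mosaic tree $(M_i)_{i\in T}$ with union $\A$, and put $V_i=|M_i|$. For a
subterm $u$ of $s$, write $c\succeq^u_i d$ if $c,d\in\cl_{V_i}(u)$ and
$c\succeq_{M_i}d$. A \emph{$u$-chain} from $c$ to $d$ \emph{along}
$i_1\dots i_m$ is a sequence
\[
c=c_0\;\succeq^u_{i_1}\;c_1\;\succeq^u_{i_2}\;\cdots\;\succeq^u_{i_m}\;c_m=d,
\]
where $m\ge1$ and $i_1,\dots,i_m$ are arbitrary nodes of $T$. We write
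$c\leadsto_u d$ if there is a $u$-chain from $c$ to $d$. This relation is
transitive.

\begin{lem}[Straightening lemma]\label{lem:straight}
Suppose that $c\leadsto_u d$, where $c\in\cl_{V_i}(u)$ and $d\in\cl_{V_j}(u)$.
Then there is a $u$-chain from $c$ to $d$ along the simple path from $i$ to $j$
in $T$. In particular, if $i=j$, then $c\succeq_{M_i}d$.
\end{lem}

\begin{proof}
Suppose that $e\in\cl_{V_g}(u)\cap\cl_{V_h}(u)$, and let $f$ be a node on the
path from $g$ to $h$. The vertices of $e$ lie in $V_g\cap V_h$, which is
contained in $V_f$ by connectedness. So $e\in\cl_{V_f}(u)$ by
Proposition~\ref{prop:closure}(1), and $e\succeq^u_f e$.

Insert such trivial steps at each member of the given chain, including its two
ends. This gives a $u$-chain from $c$ to $d$ along a \emph{walk} from $i$ to
$j$, that is, along a sequence that starts with $i$, ends with $j$, and has
consecutive nodes equal or adjacent. Among these chains, take a shortest one.
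\begin{itemize}
\item Its walk has no factor $g\,g$, since the two steps could be merged by
transitivity.
\item Its walk has no factor $g\,h\,g$ with $h$ adjacent to $g$. Otherwise the
chain contains $e_0\succeq^u_g e_1\succeq^u_h e_2\succeq^u_g e_3$. Both $e_1$
and $e_2$ lie in $\cl_{V_g}(u)\cap\cl_{V_h}(u)=\cl_{V_g\cap V_h}(u)$.
Compatibility gives $e_1\succeq^u_g e_2$, so the three steps could be merged
into $e_0\succeq^u_g e_3$.
\end{itemize}
In a tree, a walk that never pauses and never turns back is a simple path.
\end{proof}

\begin{lem}\label{lem:chain}
If $u$ is a subterm of $s$ and $(x,y)\in\sem{u}_{\A}$, then
$x\cdot u\leadsto_u y$.
\end{lem}

\begin{proof}
We use induction on $u$. An instance of (M3)--(M6) mentions a single vertex, so
it is available at any node whose mosaic contains that vertex. In each case,
Definition~\ref{def:closure} shows that the members of the resulting chain
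belong to the closure of $u$.
\begin{itemize}
\item Case $u$ atomic and $u\ne\top$: Either $x=y$, or an edge of $\A$ joins $x$
and $y$ in some direction. So $x,y\in V_i$ for some $i$. More precisely, $i$
can be chosen with $(x,y)\in\sem{u}_{M_i}$, by~\eqref{eq:atomic} and
Theorem~\ref{thm:gluing}(1), whose proof below does not use this lemma. Now
(M1) gives $x\cdot u\succeq^u_i y$.

\item Case $u=\top$: Take a path $i_1\dots i_m$ in $T$ with $x\in V_{i_1}$ and
$y\in V_{i_m}$. Put $z_0=x$, and choose $z_l\in V_{i_l}\cap V_{i_{l+1}}$ for
$1\le l<m$, which is possible by compatibility. By (M2) and (M1),
\[
z_0\cdot\top\;\succeq^u_{i_1}\;\cdots\;\succeq^u_{i_{m-1}}\;
z_{m-1}\cdot\top\;\succeq^u_{i_m}\;y.
\]

\item Case $u=v+w$: By symmetry, let $(x,y)\in\sem{v}_{\A}$. Every $v$-chain is
a $u$-chain, so (M3) and IH give $x\cdot u\leadsto_u x\cdot v\leadsto_u y$.

\item Case $u=v\comp w$: By IH, there is a vertex $z$ with
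$x\cdot v\leadsto_v z$ and $z\cdot w\leadsto_w y$. By (M7), appending
${}\cdot w$ to every member of the first chain yields a $u$-chain. The second
chain is already a $u$-chain. With (M4), we obtain
\[
x\cdot u\;\leadsto_u\;(x\cdot v)\cdot w\;\leadsto_u\;z\cdot w\;\leadsto_u\;y.
\]

\item Case $u=v^{*}$: For $(z,z')\in\sem{v}_{\A}$, we get
$z\cdot u\leadsto_u(z\cdot v)\cdot u\leadsto_u z'\cdot u$ from (M5), IH, and
(M7), as in the previous case. Concatenate these chains along a
$\sem{v}_{\A}$-path from $x$ to $y$, and finish with $y\cdot u\leadsto_u y$
by~(M5).

\item Case $u=v\cap w$: Take a simple path $i_1\dots i_m$ in $T$ with
$x\in V_{i_1}$ and $y\in V_{i_m}$. By IH and Lemma~\ref{lem:straight}, there are
two chains along this same path,
\[
x\cdot v=c_0\succeq^v_{i_1}\cdots\succeq^v_{i_m}c_m=y
\qquad\text{and}\qquad
x\cdot w=d_0\succeq^w_{i_1}\cdots\succeq^w_{i_m}d_m=y.
\]
For each $l\in[m]$, both $c_{l-1}\sqcap d_{l-1}$ and $c_l\sqcap d_l$ lie in
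$\cl_{V_{i_l}}(u)$, and (M8) gives
$c_{l-1}\sqcap d_{l-1}\succeq^u_{i_l}c_l\sqcap d_l$. With (M6), we obtain
\[
x\cdot u\;\leadsto_u\;(x\cdot v)\sqcap(x\cdot w)\;\leadsto_u\;y\sqcap y
\;\leadsto_u\;y. \qedhere
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
(1): Compatible mosaics give each nominal the same interpretation, so all the
$M_i$ do. Each atomic test is interpreted in $\A$ by a union of subsets of the
identity. Hence $\A$ is a structure. Let $x,y\in V_i$ and $(x,y)\in a^{M_j}$.
By connectedness, $x$ and $y$ belong to every mosaic on the path from $j$ to
$i$, and compatibility carries the edge along this path to $M_i$. Thus
$a^{\A}\cap V_i^2=a^{M_i}$.

(2): Lemma~\ref{lem:chain} gives $x\cdot s\leadsto_s y$. Both ends lie in
$\cl_{V_i}(s)$, so Lemma~\ref{lem:straight} with $j=i$ gives
$x\cdot s\succeq_{M_i}y$.
\end{proof}

\begin{rem}[Graph loop]\label{rem:loop}
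Add an operator $v^{\lop}$ with the meaning of $v\cap1$, but set
$\iw(v^{\lop})=\iw(v)$. Theorem~\ref{thm:space} remains true. Converse fixes
$v^{\lop}$, so it can still be pushed to the variables. In $t$, replace
$v^{\lop}$ by $v\cap1$. For $s$, put $\cl_V(v^{\lop})=V\cup(V\cdot v^{\lop})$ and
add the law
\[
x\cdot v^{\lop}\succeq x\quad\text{if }x\cdot v\succeq x.
\]
Propositions~\ref{prop:closure} and~\ref{prop:canonical} still hold.
Lemma~\ref{lem:chain} gains one case: if $(x,x)\in\sem{v}_{\A}$ and $x\in V_i$,
then IH and Lemma~\ref{lem:straight} give $x\cdot v\succeq_{M_i}x$, and the new
law applies. This reproves the PSPACE upper bound of \cite{Nak26} for Kleene
algebra with graph loop, top, tests, converse, and nominals.
\end{rem}

\section{Conclusion}\label{sec:conclusion}

The complexity of PCoR*, of its extension by tests and nominals, and of its
fragments of bounded intersection width follows from one gluing theorem for
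preorders and one recursive search.

\subsection*{Related and future work}

\subsubsection*{PDL with intersection}
G\"oller, Lohrey, and Lutz \cite{GLL09} prove a 2EXPTIME bound for PDL with
intersection and converse by means of two-way alternating tree automata.
Lemma~\ref{lem:straight} is the counterpart, for preorders, of their shortcuts
for detours. Nakamura \cite[Section~8]{Nak25} suggests that their method could
give EXPSPACE after a passage from trees to words, and notes that this passage
is not immediate. Our proof stays on trees. It saves space because a branch of
a derivation for $t$ enters the left premise of a binary rule at most $\|t\|$
times.

\subsubsection*{Conjunctive path queries}
Only the width of the right-hand side appears in the exponent of
Theorem~\ref{thm:space}. A similar asymmetry is known for the containment of
unions of conjunctive two-way regular path queries, where the parameter is
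bridgewidth \cite{Fig20}.

\subsubsection*{On axiomatization}
The laws (M1)--(M8) mention vertices and are relative to a fixed term $s$. We
do not know whether they can be turned into a complete system for reasoning
about equations directly, a question raised in \cite{Pou18}.

\begin{thebibliography}{GLL09}

\bibitem[Ant96]{Ant96}
V.~Antimirov.
Partial derivatives of regular expressions and finite automaton constructions.
\emph{Theoretical Computer Science}, 155(2):291--319, 1996.

\bibitem[BP17]{BP17}
P.~Brunet and D.~Pous.
Petri automata.
\emph{Logical Methods in Computer Science}, 13(3), 2017.

\bibitem[Fig20]{Fig20}
D.~Figueira.
Containment of UC2RPQ: the hard and easy cases.
In \emph{ICDT}, volume 155 of LIPIcs, 2020.

\bibitem[F\"ur80]{Fur80}
M.~F\"urer.
The complexity of the inequivalence problem for regular expressions with
intersection.
In \emph{ICALP}, volume 85 of LNCS, pages 234--245, 1980.

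\bibitem[GLL09]{GLL09}
S.~G\"oller, M.~Lohrey, and C.~Lutz.
PDL with intersection and converse: satisfiability and infinite-state model
checking.
\emph{Journal of Symbolic Logic}, 74(1):279--314, 2009.

\bibitem[MS72]{MS72}
A.~R. Meyer and L.~J. Stockmeyer.
The equivalence problem for regular expressions with squaring requires
exponential space.
In \emph{SWAT}, pages 125--129, 1972.

\bibitem[Nak17]{Nak17}
Y.~Nakamura.
Partial derivatives on graphs for Kleene allegories.
In \emph{LICS}, 2017.

\bibitem[Nak25]{Nak25}
Y.~Nakamura.
Derivatives on graphs for the positive calculus of relations with transitive
closure.
\emph{Logical Methods in Computer Science}, 21(4):27:1--27:57, 2025.
arXiv:2408.08236.

\bibitem[Nak26]{Nak26}
Y.~Nakamura.
The equational theory of relational Kleene algebra with graph loop is
PSPACE-complete.
In \emph{FSCD}, volume 378 of LIPIcs, article 25, 2026. arXiv:2512.22930.

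\bibitem[N\'em95]{Nem95}
I.~N\'emeti.
Decidable versions of first order logic and cylindric-relativized set algebras.
In \emph{Logic Colloquium '92}. CSLI Publications, 1995.

\bibitem[Pou18]{Pou18}
D.~Pous.
On the positive calculus of relations with transitive closure.
In \emph{STACS}, volume 96 of LIPIcs, article 3, 2018.

\bibitem[Sav70]{Sav70}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem[tCL09]{tCL09}
B.~ten Cate and C.~Lutz.
The complexity of query containment in expressive fragments of XPath 2.0.
\emph{Journal of the ACM}, 56(6), article 31, 2009.

\bibitem[Var89]{Var89}
M.~Y. Vardi.
A note on the reduction of two-way automata to one-way automata.
\emph{Information Processing Letters}, 30(5):261--264, 1989.

\end{thebibliography}

\end{document}
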